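\documentclass[a4paper]{amsart}
\usepackage{enumerate,amsmath,amssymb,mathrsfs}

\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\E}{\mathscr E}
\newcommand{\PP}{\mathscr P}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\CatP}{\mathbf{Cat}_{\Phi}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{^{\mathrm{co}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The height of the Eilenberg-Moore completion]{Local limits, projective weights, and the height of the Eilenberg-Moore completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
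B\"ohm, Lack and Street showed that the free completion under Eilenberg-Moore objects of a 2-category with split idempotent 2-cells is reached in one step. We replace the splitting of idempotents by an arbitrary class of limits in the hom-categories. If all the weights are projective then one step is still enough, and we describe the result. If even one weight is not projective, there is a 2-category for which exactly $\omega$ steps are needed.
\end{abstract}
\maketitle

The completion of a 2-category under Eilenberg-Moore objects is built in rounds. One adjoins an Eilenberg-Moore object for each monad; the new objects carry new monads, which need Eilenberg-Moore objects in their turn; and so on. Since a monad involves only one object, $\omega$ rounds always suffice. Lack and Street \cite{LS} found that nothing new appears after the first. This is why the objects of their completion are simply monads, and why a monad in the completion, a wreath, has a composite monad. B\"ohm, Lack and Street \cite[Corollary~5.3]{BLS} proved the same for 2-categories in which idempotent 2-cells split, and identified the completion with the 2-category $\mathsf{EM}^w(\K)$ of \cite{B}. The completion of such 2-categories under absolute colimits has recently been treated in \cite{Kam}.

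The splitting of an idempotent is both a colimit and a limit, so the theorem of \cite{BLS} can be continued in two directions. The first has been much studied. If the hom-categories have reflexive coequalizers, preserved by composition, then the completion is the bicategory of monads and bimodules, and again there is only one round: see \cite{CKW,GS,GJ}, and \cite{AFG} for a recent application. The present paper is about the second direction, in which the hom-categories have \emph{limits} of some class $\Phi$. After reversing 2-cells, this is the case of comonads in a 2-category with local colimits, which is the usual setting for corings. The two directions coincide in \cite{LS} and \cite{BLS}, but in general they behave quite differently.

We determine the number of rounds for every class $\Phi$ of weights (Theorem~\ref{thm:main}). If each weight is projective, that is, a retract of a coproduct of representables, then one round suffices. The completion is then an explicit locally full sub-2-category of $\mathsf{EM}^w(\K)$ (Theorem~\ref{thm:explicit}); the cited results of \cite{LS} and \cite{BLS} are its two extreme cases. For every other class there is a 2-category, with just one object, in which every round produces something new. Thus the optimal bound is either $1$ or $\omega$, with nothing in between.

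For projective weights we follow the strategy of \cite{LS,BLS}, and show that the morphisms of Kleisli type compose. Most of our work goes into the other half. It is well known that monadic functors do not compose, and that the canonical resolution of an adjunction can be long \cite{AT}. Here more is required. We need an object which is not reached by \emph{any} short tower, and we must build it from a single weight $W$ about which nothing is known except that it is not projective.

We work over a Cartesian monoidal category. Section~\ref{sect:generic} shows that in this setting every step adjoins a generic element, in the manner of Lambek \cite{L}. In Sections~\ref{sect:terms} and~\ref{sect:tower} we arrange for each generic element to belong to a $W$-weighted colimit whose diagram is specified by the previous one. We then prove that each step of any competing tower can make at most one more of these elements available.

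\section{Kleisli objects and local colimits}

We carry out the argument for Kleisli objects of comonads in the presence of local colimits, and return to monads in Section~\ref{sect:monads}.

\subsection{Conventions}

Fix two universes. A weight is a presheaf $W:J\op\to\Set$ of small sets on a small category, and $W*D$ denotes the colimit of $D$ weighted by $W$. The categories and 2-categories to be completed belong to the larger universe. All limits and colimits in 2-categories are bicategorical, and we treat bicategories as if they were strict.

Let $\Phi$ be a class of weights. Write $\CatP$ for the 2-category of categories with $\Phi$-colimits, $\Phi$-cocontinuous functors, and natural transformations. A class of objects \emph{generates} such a category if its closure under $\Phi$-colimits is everything. A \emph{$\Phi$-2-category} is a 2-category whose hom-categories have $\Phi$-colimits, preserved by composition on either side. A \emph{$\Phi$-functor} is a pseudofunctor preserving these local colimits.

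A Kleisli object for a comonad $(A,t)$ in $\K$ is a morphism $f:A\to A_{(t)}$, with a coaction $f\to ft$, which induces equivalences between $\K(A_{(t)},B)$ and the category of coalgebras for the comonad $\K(t,B)$ on $\K(A,B)$. We then say that $f$ is of \emph{Kleisli type}. Such an $f$ has a left adjoint $l$, with $lf\cong t$ as comonads \cite{S}.

\subsection{Kleisli objects in $\CatP$}

Let $(A,t)$ be a comonad in $\CatP$, and let $A_t$ be its ordinary Kleisli category, with $A_t(a,b)=A(ta,b)$. The functor $A\to A_t$ preserves $\Phi$-colimits, because $t$ does. Call a presheaf on $A_t$, with values in the larger universe, \emph{continuous} if it sends the $\Phi$-colimits of $A$ to limits. The continuous presheaves form a reflective subcategory containing the representables. Let $A_{(t)}$ be the closure of the representables under $\Phi$-colimits in this subcategory.

\begin{proposition}\label{prop:kleisli}
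For each $B$ in $\CatP$, restriction is an equivalence from $\CatP(A_{(t)},B)$ to the category of those functors $A_t\to B$ whose restriction to $A$ is $\Phi$-cocontinuous. Hence $A_{(t)}$ is the Kleisli object of $t$ in $\CatP$.
\end{proposition}

\begin{proof}
The first statement is Kelly's theorem on cocompletions which preserve specified colimits \cite[Theorem~6.23]{K}, applied to the colimits in $A_t$ coming from $A$. The second follows since a functor on $A_t$ amounts to a functor $k$ on $A$ with a coaction $k\to kt$.
\end{proof}

Notice that $A_t$ is a full subcategory of $A_{(t)}$, and generates it.

\subsection{Projective weights}

A weight $W$ is \emph{projective} if the canonical epimorphism
$$\coprod_{j\in J,\ w\in Wj}J(-,j)\longrightarrow W$$
splits. Equivalently, $W$ is a retract of a coproduct of representables.

\begin{example}\label{ex:proj}
The weight for conical colimits over a connected category $J$ is projective just when the identity functor of $J$ admits a cocone. So coproducts and splittings of idempotents have projective weights. Coequalizers, reflexive coequalizers, pushouts, colimits of $\omega$-chains, and quotients by actions of a non-trivial group do not.
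\end{example}

\begin{lemma}\label{lem:retract}
Suppose that $\Phi$ consists of projective weights. If $f:A\to B$ in $\CatP$ has a left adjoint, and its image generates $B$, then each object of $B$ is a retract of some $fa$.
\end{lemma}

\begin{proof}
Let $l\dashv f$, with unit $\eta$. Then $\eta_{fa}$ is a split monomorphism, and so is $\eta_b$ for any retract $b$ of $fa$. Let $D:J\to B$ take its values among such retracts, and let $W\in\Phi$ be a weight on $J$. Composition with $\eta D$ gives an epimorphism of presheaves
$$B(flD-,W*D)\longrightarrow B(D-,W*D).$$
The colimit cocone $W\to B(D-,W*D)$ lifts through this, since $W$ is projective. The lifting exhibits $W*D$ as a retract of $W*flD\cong f(W*lD)$. Thus the retracts in question are closed under $\Phi$-colimits.
\end{proof}

The following result extends \cite[Lemma~5.1]{BLS}.

\begin{proposition}\label{prop:compose}
Suppose that $\Phi$ consists of projective weights. A morphism $f:A\to B$ in $\CatP$ is of Kleisli type if and only if it has a left adjoint and its image generates $B$. In particular, morphisms of Kleisli type are closed under composition.
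\end{proposition}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:kleisli}. If they hold, let $l\dashv f$ and $t=lf$. The comparison $A_{(t)}\to B$ is fully faithful on $A_t$. By Lemma~\ref{lem:retract} every object of $A_{(t)}$ is a retract of one in $A_t$, so the comparison is fully faithful. Its essential image is therefore closed under $\Phi$-colimits, and so is all of $B$. Both conditions are stable under composition of $\Phi$-cocontinuous functors.
\end{proof}

\section{Free completions}

\subsection{Height}

For a $\Phi$-2-category $\K$, let $\widehat\K$ be the 2-category of $\Phi$-functors $\K\op\to\CatP$, pseudonatural transformations, and modifications. It is a $\Phi$-2-category, with local colimits formed pointwise, and it contains the representables.

Kleisli objects in $\widehat\K$ exist and are also formed pointwise. The only thing to check is that the pointwise Kleisli object $X_{(t)}$ of a comonad $(X,t)$ is again a $\Phi$-functor. For a local colimit $W*D$ in $\K$, the comparison $W*X_{(t)}D\to X_{(t)}(W*D)$ is a transformation between $\Phi$-cocontinuous functors. It is invertible at the generating objects, since $X$ is a $\Phi$-functor, and so it is invertible.

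Define replete full sub-2-categories $\K_0\subseteq\K_1\subseteq\cdots$ of $\widehat\K$ as follows: $\K_0$ consists of the representables, and $\K_{n+1}$ consists of the Kleisli objects of comonads on objects of $\K_n$. Their union $\K_\omega$ is closed under Kleisli objects. It is the free completion of $\K$, as a $\Phi$-2-category, under Kleisli objects for comonads; we recall why in the Appendix. The \emph{height} of $\K$ is the least $n\le\omega$ for which $\K_n=\K_\omega$.

\begin{theorem}\label{thm:main}
For a class $\Phi$ of weights, the following are equivalent:
\begin{enumerate}[(i)]
\item every weight in $\Phi$ is projective;
\item the morphisms of Kleisli type in $\CatP$ are closed under composition;
\item every $\Phi$-2-category has height at most $1$;
\item every $\Phi$-2-category has finite height.
\end{enumerate}
If these conditions fail, there is a $\Phi$-2-category with one object whose height is $\omega$.
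\end{theorem}

\begin{proof}
Proposition~\ref{prop:compose} gives (i)$\Rightarrow$(ii). Assume (ii), and let $X\in\K_2$. There is a morphism $f:\K(-,A)\to X$ which is a composite of two of Kleisli type, and so has a left adjoint $l$. The Kleisli object of $lf$ lies in $\K_1$. Its comparison with $X$ is a pointwise equivalence by (ii), and hence an equivalence. This proves (iii), which trivially implies (iv). The implication (iv)$\Rightarrow$(i) and the final statement follow from Theorem~\ref{thm:tower} below.
\end{proof}

\subsection{Monads and local limits}\label{sect:monads}

Now suppose instead that the hom-categories of $\K$ have $\Phi$-\emph{limits}, preserved by composition. Reversing the 2-cells gives a $\Phi$-2-category $\K\co$, whose comonads are the monads of $\K$. Reversing the 1-cells as well exchanges Kleisli objects with Eilenberg-Moore objects. So we have:

\begin{corollary}\label{cor:monads}
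Consider the free completion of 2-categories with local $\Phi$-limits under Eilenberg-Moore objects for monads, or under Kleisli objects for monads. If every weight in $\Phi$ is projective, it is always reached in one step. Otherwise there is a 2-category for which it requires exactly $\omega$ steps.
\end{corollary}

By Example~\ref{ex:proj}, the second alternative holds for local finite limits, and already for local coreflexive equalizers. In the first alternative we can write the completion down. Let $QC$ denote the Cauchy completion of a category $C$.

\begin{theorem}\label{thm:explicit}
Let $\Phi$ consist of projective weights, and let $\K$ have local $\Phi$-limits. The free completion of $\K$, among 2-categories with local $\Phi$-limits, under Kleisli objects for monads is the following 2-category, with compositions as in \cite[Theorem~5.2]{BLS}.
\begin{enumerate}[(i)]
\item An object is a monad $(A,t)$ in $\K$.
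\item A morphism $(A,t)\to(B,s)$ consists of $f:A\to B$ and $\phi:ft\to sf$, subject to two conditions. The first is $\mu f.s\phi.\phi t=\phi.f\mu$. This makes $\phi.f\eta$ an idempotent on $f$ in the Kleisli category $C$ of the monad $\K(A,s)$ on $\K(A,B)$. The second is that the object $(f,\phi.f\eta)$ of $QC$ lies in the closure of $C$ under $\Phi$-limits.
\item A 2-cell $(f,\phi)\to(g,\psi)$ is a 2-cell $\rho:f\to sg$ with
$$\mu g.s\psi.\rho t=\mu g.s\rho.\phi\qquad\text{and}\qquad\mu g.s\psi.sg\eta.\rho=\rho.$$
\end{enumerate}
Dually, the completion under Eilenberg-Moore objects is the corresponding locally full sub-2-category of $\mathsf{EM}^w(\K)$.
\end{theorem}

\begin{proof}
We use the duals of the results above. By Theorem~\ref{thm:main}, the objects are the pointwise Kleisli objects of monads on representables. By Lemma~\ref{lem:retract} and the construction of Kleisli objects, the one belonging to $(B,s)$ has as its value at $A$ the closure $C'$ of $C$ under $\Phi$-limits in $QC$. By the universal property and Yoneda, the hom-category from $(A,t)$ to $(B,s)$ is the category of algebras on $C'$ for the monad given by composition with $t$.

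Algebras for this monad on the whole of $QC$ are described in \cite[Section~2.3]{BLS}. They are the associative actions $\phi:ft\to f$ in $C$, the underlying idempotent being the restriction of $\phi$ along the unit. Their morphisms are the maps in $C$ which commute with the actions and are fixed by the idempotent of the codomain. Written out in $\K$, this gives (ii) and (iii). Finally, applying $Q$ pointwise is a pseudofunctor which acts on hom-categories by including the algebras on $C'$ among those on $QC$. So the compositions are those of \cite{BLS}.
\end{proof}

If $\Phi$ includes the splitting of idempotents, the second condition in (ii) is vacuous, and we obtain the 2-category of \cite{BLS}. If $\Phi$ is empty, or consists of weights for products, then $C'\simeq C$ and we obtain that of \cite{LS}.

\section{Generic elements}\label{sect:generic}

We return to comonads and colimits, with $\Phi$ arbitrary. Let $M$ be a small category with finite products, and put $\PP=[M\op,\Set]$. We identify objects of $M$ with representables. Let $\E$ be any replete full subcategory of $\PP$ containing $M$ and closed under finite products and $\Phi$-colimits. Let $\K$ be the $\Phi$-2-category with one object, whose hom-category is $\E$ and whose composition is the Cartesian product. An object of $\widehat\K$ is then a category in $\CatP$ with an action of $\E$ which is $\Phi$-cocontinuous in each variable. The representable object is $\E$ itself.

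\subsection{Extensions}

\begin{definition}
An \emph{extension} of $\E$ is a morphism $f:\E\to Y$ in $\CatP$ such that
\begin{enumerate}[(i)]
\item $Y$ has finite products, and each $y\times-$ is $\Phi$-cocontinuous;
\item the image of $f$ generates $Y$;
\item $f$ has a left adjoint $l$, and the canonical maps $l(y\times fa)\to ly\times a$ are invertible.
\end{enumerate}
A \emph{morphism} of extensions is a $\Phi$-cocontinuous functor $r:Y\to Y'$ preserving finite products, with an isomorphism $rf\cong f'$.
\end{definition}

We usually write $a$ for $fa$. An extension is an object of $\widehat\K$ under the action $y\cdot a=y\times a$. Any equivalence in $\widehat\K$ between extensions is a morphism of extensions, because it preserves $1$ and $fa\cong1\cdot a$.

For an object $h$ of an extension $Y$, write $g:Y\to Y[h]$ for the Kleisli object in $\CatP$ of the comonad $h\times-$. The unit of the adjunction $l_g\dashv g$ at the terminal object is a map $x:1\to gh$, the \emph{generic element}. For ordinary Kleisli categories this is Lambek's construction \cite{L}.

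\begin{lemma}\label{lem:ext}
\begin{enumerate}[(i)]
\item $Y[h]$ is an extension, and $g$ is a morphism of extensions.
\item Each $z:1\to h$ in $Y$ gives a morphism $r:Y[h]\to Y$ with $rg\cong1$ and $rx=z$.
\item Up to equivalence, the objects of $\K_n$ are the extensions $\E[h_1]\cdots[h_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ordinary Kleisli category has finite products, formed as in $Y$. If $Z$ is a continuous presheaf on it then so is $Z(-\times y)$. Thus the continuous presheaves form an exponential ideal, and so a Cartesian closed category \cite{D}. It follows that the closure $Y[h]$ of the representables is closed under finite products, and that these are $\Phi$-cocontinuous in each variable. Clearly $\E$ generates $Y[h]$. The canonical map $l_g(y'\times gy)\to l_gy'\times y$ is invertible when $y'$ is in the image of $g$, as $l_gg\cong h\times-$, and therefore for all $y'$. So $gf$ satisfies the last condition for an extension.

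(ii) On the ordinary Kleisli category, send $\phi:h\times y\to y'$ to $\phi(z\times1)$, and extend by Proposition~\ref{prop:kleisli}. The result preserves products of generating objects, and hence all finite products.

(iii) Let $t$ be a comonad in $\widehat\K$ on an extension $Y$, and put $h=t1$. The map $y\to1$ and the counit induce a map $ty\to h\times y$, compatible with the action of $\E$. It is invertible for $y=1\cdot a$, since $t(1\cdot a)\cong t1\cdot a$, and so for all $y$. The counit laws force the comultiplication to be given by the diagonal. Thus the comonads on $Y$ in $\widehat\K$ are, up to isomorphism, exactly the $h\times-$. On the Kleisli object, the induced action of $a$ agrees with $-\times a$ on the ordinary Kleisli category, and hence everywhere. Now use induction.
\end{proof}

\subsection{Realization in presheaves}

For an extension $Y$, put $\Gamma_Y=l1$, and define
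$$L_Y:Y\to\PP/\Gamma_Y,\qquad y\mapsto(ly\to l1).$$
This is $\Phi$-cocontinuous, and sends $a\in\E$ to the projection $\Gamma_Y\times a\to\Gamma_Y$. For a morphism $r:Y\to Y'$, the isomorphism $rf\cong f'$ has a mate $l'r\to l$. Its component at $1$ is a map $r^\sharp:\Gamma_{Y'}\to\Gamma_Y$, contravariantly functorial in $r$. The mate induces an isomorphism
\begin{equation}\label{eq:base}
L_{Y'}\,r\cong(r^\sharp)^*L_Y .
\end{equation}
Indeed, the comparison is invertible at objects of $\E$, and both sides are $\Phi$-cocontinuous because pullback preserves colimits of presheaves.

For $g:Y\to Y[h]$ we have $\Gamma_{Y[h]}=lh$ and $g^\sharp=L_Yh$. Under \eqref{eq:base}, the generic element is realized as the diagonal of $lh\times_{\Gamma_Y}lh$, by a triangle identity. For the morphism $r$ of Lemma~\ref{lem:ext}(ii) we have $r^\sharp=lz$.

Call an object of $\PP/B$ \emph{cellular} if it lies in the closure under small colimits of the projections $B\times m\to B$ with $m\in M$. Cellular maps are stable under pullback. Every $L_Yy$ is cellular, since $\E$ generates $Y$.

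\begin{lemma}\label{lem:section}
Let $X=Y[h_1]\cdots[h_n]$, with canonical morphism $g:Y\to X$, and let $\gamma_0$ be a global element of $\Gamma_X$. Then $p=g^\sharp:\Gamma_X\to\Gamma_Y$ is cellular. Moreover there is a morphism $r:X\to Y$ for which $\sigma=r^\sharp$ satisfies $p\sigma=1$ and $\sigma p\gamma_0=\gamma_0$.
\end{lemma}

\begin{proof}
The functor $g$ has a left adjoint $l_g$, and $p=L_Y(l_g1)$, which is cellular.

For the second statement it is enough to treat $X=Y[h]$. For any $y\in Y$, the maps $L_Yu$, where $u:a\to y$ and $a\in\E$, are jointly surjective. This is clear for $y\in\E$, and is inherited by $\Phi$-colimits. Global elements of presheaves are elements at the terminal object of $M$. So $\gamma_0=(L_Yu)(p\gamma_0,v)$ for some $u:a\to h$ in $Y$ and $v:1\to a$ in $\E$. Apply Lemma~\ref{lem:ext}(ii) to $z=uv$.
\end{proof}

\section{A theory of labelled actions}\label{sect:terms}

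From now on $W:J\op\to\Set$ is a weight in $\Phi$ which is not projective. A coproduct of projectives is projective, so some connected component $V$ of $W$ is not projective. Fix an element $w_0\in Vj_0$. In this section we choose the category $M$, and prove three lemmas about presheaves on it.

\subsection{Terms}

For a set $\Lambda$, let $J_\Lambda$ be the coproduct of $\Lambda$ copies of $J$ among categories with the same objects as $J$. Write $\alpha_\lambda$ for the copy of an arrow $\alpha$ with \emph{label} $\lambda\in\Lambda$. As in a free product of monoids, each arrow of $J_\Lambda$ is uniquely a reduced word: a composite of non-identity letters $\alpha_\lambda$ in which neighbours have different labels. Erasing the labels gives a functor $J_\Lambda\to J$, written $\tau\mapsto\bar\tau$.

Consider the algebraic theory with sorts $S_k$ for $k\ge0$, and $D_k^j$ for $k\ge1$ and $j\in J$. It has a constant $c_0$ of sort $S_0$ and, for each $k\ge1$,
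\begin{itemize}
\item a constant $d_k$ of sort $D_k^{j_0}$;
\item operations $\rho:D_k^j\to S_k$;
\item for each $\alpha:j\to j'$, an operation $S_{k-1}\times D_k^j\to D_k^{j'}$, written $(\lambda,u)\mapsto\alpha_\lambda u$.
\end{itemize}
The equations are
$$1_\lambda u=u,\qquad\beta_\lambda(\alpha_\lambda u)=(\beta\alpha)_\lambda u,\qquad\rho(\alpha_\lambda u)=\rho u.$$
Put $c_k=\rho d_k$ for $k\ge1$.

Let $M$ be the category of contexts for this theory. An object is a finite set of sorted variables, and a morphism $m'\to m$ assigns to each variable of $m$ a term of the same sort in $m'$. Products are disjoint unions. We regard each sort as a context with one variable, so that $S_k(m)$ and $D_k^j(m)$ are the sets of terms in $m$, modulo the equations.

These sets are easily listed. An \emph{atom} of level $k\ge1$ in $m$ is either $d_k$ or a variable of some sort $D_k^j$.
\begin{itemize}
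\item $S_k(m)$ consists of the variables of sort $S_k$, together with $c_0$ if $k=0$, and the terms $\rho a$ for atoms $a$ of level $k$ if $k\ge1$.
\item $D_k^j(m)$ consists of the terms $\tau a$, where $a$ is an atom of some sort $D_k^i$ and $\tau:i\to j$ is an arrow of $J_{S_{k-1}(m)}$.
\end{itemize}
The listed terms are all distinct, since these sets carry an evident model of the theory. In particular, a variable of sort $D_k^i$ can occur in a term of sort $D_k^j$ only as its atom.

\subsection{Colimits and liftings}

Let $B$ be a presheaf and $\lambda:B\to S_{k-1}$ a map. The objects $B\times D_k^j$ form a $J$-diagram in $\PP/B$, in which $\alpha$ acts by $(b,u)\mapsto(b,\alpha_{\lambda b}u)$. Write $W_k[\lambda]$ for its $W$-weighted colimit, and $V_k[\lambda]$ for the summand weighted by $V$. Their formation commutes with pullback in $B$.

An element of $W_k[\lambda]$ over $b\in B(m)$ is a class $[w,u]$, with $w\in Wj$ and $u\in D_k^j(m)$, subject to
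$$[w,\alpha_{\lambda b}u]=[w\alpha,u].$$
Each class has a unique \emph{normal} representative $(w,\tau a)$, one in which the reduced word $\tau$ is empty or has its leftmost letter labelled by something other than $\lambda b$. The atom $a$ depends only on the class, and there is a map $\rho:W_k[\lambda]\to S_k$ given by $[w,u]\mapsto\rho u$.

We say that a map into $W_k[\lambda]$ is \emph{liftable} if it factors through the epimorphism
$$\coprod_{j\in J,\ w\in Wj}B\times D_k^j\longrightarrow W_k[\lambda].$$
Any map from a representable is liftable, and liftable maps are stable under precomposition.

We shall also need to erase labels. Let $\overline W_k(m)$ be the set of pairs $(w,a)$, where $a$ is an atom in $m$ of some sort $D_k^j$, and $w\in Wj$. Substituting $\tau a'$ for $a$ sends $(w,a)$ to $(w\bar\tau,a')$, and this makes $\overline W_k$ a presheaf. There are maps $W_k[\lambda]\to\overline W_k$, written $x\mapsto\bar x$, and $\rho:\overline W_k\to S_k$, given by
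$$\overline{[w,\tau a]}=(w\bar\tau,a),\qquad\rho(w,a)=\rho a.$$

\begin{lemma}\label{lem:labels}
Let $m$ be a context, let $\lambda,\lambda'\in S_{k-1}(m)$, and let $\phi:V_k[\lambda]\to W_k[\lambda']$ be a map over $m$.
\begin{enumerate}[(i)]
\item Either $\rho\phi=\rho$, or $\phi$ factors through the projection $V_k[\lambda]\to m$.
\item If $\lambda\ne\lambda'$ then $\phi$ is liftable.
\item If $\overline{\phi x}=\bar x$ for all $x$ then $\phi$ is not liftable.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\phi$ amounts to the family of elements $\phi_w=\phi[w,a]$ for $w\in Vj$. Here $a$ is a new variable of sort $D_k^j$, and $\phi_w$ is taken in the context $(m,a)$. The compatibility condition is that substituting $\alpha_\lambda a$ for the new variable in $\phi_w$ gives $\phi_{w\alpha}$. These substitutions do not affect $S_{k-1}(m,a)=S_{k-1}(m)$.

(i) Since $V$ is connected, the atom of $\phi_w$ is the new variable either for every $w$ or for none. In the first case $\rho\phi=\rho$. In the second, the $\phi_w$ do not involve the new variable and so are all equal.

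(ii) By (i) we may suppose that each $\phi_w$ has a normal representative $(w',\tau a)$ with $a$ the new variable. Substitution turns this into $(w',\tau\alpha_\lambda a)$. After reduction, the word $\tau\alpha_\lambda$ is empty, or has the same leftmost letter as $\tau$, or has its leftmost letter labelled by $\lambda$. As $\lambda\ne\lambda'$, the representative is still normal. So the normal representatives form a compatible family, which is a lifting.

(iii) A lifting would be a compatible family of representatives $(w',\tau a)$ of the $\phi_w$, with $a$ the new variable and $w'\bar\tau=w$. In particular $w'$ would be an element of $V$. Then $w\mapsto(w',\bar\tau)$ would split the canonical epimorphism onto $V$, and $V$ would be projective.
\end{proof}

For $k\ge2$, put $B_k=D_{k-1}^{j_0}$, and let $F_k=V_k[\rho]$ be formed using $\rho:B_k\to S_{k-1}$. We write elements of $F_k$ as pairs $(b,x)$. It is a connected colimit of representables, and so is connected.

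\begin{lemma}\label{lem:diagonal}
Let $\lambda':B_k\to S_{k-1}$ be any map, and let $m$ be a context. Let $\phi:F_k\times F_k\times m\to W_k[\lambda']$ be a map over $B_k$, where the domain lies over $B_k$ by its first factor. Suppose that $\phi(1\times u\times1)$ is liftable for every $u:m'\to F_k$ with $m'$ representable. Then $\phi$ is liftable.
\end{lemma}

\begin{proof}
The domain is a colimit of contexts $(b,b',m,a,a')$, indexed by pairs of elements of $V$, where $b,a$ belong to the first factor and $b',a'$ to the second. As in Lemma~\ref{lem:labels}(i), the atom of $\phi$ is $a'$ either throughout or nowhere.

In the first case $\phi$ does not involve $a$, and factors through the projection onto $B_k\times F_k\times m$. This presheaf is $V_k[\rho b']$ over the context $(b,b',m)$. The label $\lambda'b$ is $\rho b$ or $c_{k-1}$, and so differs from $\rho b'$. By Lemma~\ref{lem:labels}(ii), $\phi$ is liftable.

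In the second case $\phi$ does not involve $a'$, and factors through the projection $\pi$ onto $F_k\times B_k\times m$. Now $\pi$ has the section $1\times u\times1$, where $u:B_k\to F_k$ is $b'\mapsto(b',[w_0,d_k])$. So $\phi=\phi(1\times u\times1)\pi$, which is liftable by hypothesis.
\end{proof}

\begin{lemma}\label{lem:cellular}
Let $p:T\to B$ be cellular, with $B$ connected. Let $T^\circ$ be a component of $T$, and $\sigma:B\to T^\circ$ a section of $p$. If $\psi:T^\circ\to\overline W_k$ satisfies $\rho\psi=\rho\psi\sigma p$, then $\psi=\psi\sigma p$.
\end{lemma}

\begin{proof}
Let $U\to B$ be the pullback of $\rho:\overline W_k\to S_k$ along $\rho\psi\sigma$, and let $\Sigma$ be its set of sections. For any $T'$ over $B$ there is a natural map
$$\Set(\pi_0T',\Sigma)\longrightarrow(\PP/B)(T',U).$$
We claim that it is bijective for $T'=B\times m$. This presheaf is connected, since $M$ has finite products, so the claim is that each map $B\times m\to U$ over $B$ factors uniquely through $B$. It is enough to check this after pulling back to a representable $m'$. There it says that an element $(w,a)$ of $\overline W_k(m'\times m)$ with $\rho a\in S_k(m')$ comes from a unique element of $\overline W_k(m')$, which is clear.

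Both sides send colimits in $T'$ to limits, so the map is bijective for $T'=T$. Extend $\psi$ to $T$ by using $\psi\sigma p$ on the other components. This gives a map $T\to U$ over $B$, which must therefore factor through $p$ on each component. So $\psi=\chi p$ for some $\chi$, and $\chi=\psi\sigma$.
\end{proof}

\section{Towers which cannot be shortened}\label{sect:tower}

Let $\E$ and $\K$ be as in Section~\ref{sect:generic}, for the category $M$ just constructed.

\subsection{The tower}

We define extensions $X_k$, with elements $s_k:1\to S_k$ in $X_k$, starting from $X_0=\E$ and $s_0=c_0$. We suppress the canonical morphisms $X_k\to X_{k+1}$.

Given $s_{k-1}$, the objects $D_k^j$ form a $J$-diagram in $X_{k-1}$, in which $\alpha$ acts by
$$D_k^j\xrightarrow{\ s_{k-1}\times1\ }S_{k-1}\times D_k^j\xrightarrow{\ \alpha\ }D_k^{j'}.$$
Let $h_k$ be its $W$-weighted colimit. The operations $\rho$ induce a map $\rho:h_k\to S_k$. Put
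$$X_k=X_{k-1}[h_k],\qquad s_k=\rho x_k,$$
where $x_k:1\to h_k$ is the generic element.

Fix $n\ge1$, and write $X=X_n$ and $\Gamma=\Gamma_X$. By Section~\ref{sect:generic} and induction, an element of $\Gamma$ is a sequence $(x_1,\dots,x_n)$ with $x_k\in W_k[\rho x_{k-1}]$, where $\rho x_0$ means $c_0$. Moreover $L_Xh_k=W_k[\rho x_{k-1}]$, and $L_X$ sends the $k$th generic element to the section given by the $k$th coordinate. We denote that coordinate too by $x_k$.

Let $\Gamma^\circ$ be the summand of $\Gamma$ on which each $x_k$ lies in $V_k[\rho x_{k-1}]$. It contains the global element
$$\gamma_0=([w_0,d_1],\dots,[w_0,d_n]).$$
Each element of $\Gamma^\circ$ is obtained by substitution from a \emph{basic} element $([w_1,a_1],\dots,[w_n,a_n])$, in which the $w_k$ are elements of $V$ and the context is $(a_1,\dots,a_n)$. Substituting $\alpha_{\rho x_{k-1}}a_k$ for the $k$th variable changes $w_k$ to $w_k\alpha$. So all the basic elements are linked by such substitutions, and $\Gamma^\circ$ is a connected component of $\Gamma$.

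A map $\Gamma^\circ\to S_k$ with $1\le k\le n$ must send a basic element to $\rho a_k$ or to $c_k$, and the linking substitutions preserve this alternative. Hence
\begin{equation}\label{eq:two}
\text{the only maps $\Gamma^\circ\to S_k$ are $\rho x_k$ and the constant $c_k$.}
\end{equation}

\subsection{Competing towers}

Suppose that $X$ lies in $\K_{n'}$. By Lemma~\ref{lem:ext}(iii), there is a tower of extensions
$$\E=Y_0\to Y_1\to\cdots\to Y_{n'}\simeq X$$
in which each step adjoins a generic element. For each $q$, Lemma~\ref{lem:section} gives a cellular map $p_q:\Gamma\to\Gamma_{Y_q}$ and a morphism $r_q:X\to Y_q$, with $\sigma_q=r_q^\sharp$ a section of $p_q$. The idempotent $e_q=\sigma_qp_q$ fixes $\gamma_0$, and so maps $\Gamma^\circ$ to itself.

Say that $Y_q$ \emph{detects} level $k$ if $\rho x_ke_q=\rho x_k$ on $\Gamma^\circ$. If it does not, then $\rho x_ke_q=c_k$ on $\Gamma^\circ$, by \eqref{eq:two}.

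\begin{lemma}\label{lem:detect}
If $Y_q$ detects level $k$, then $\bar x_ke_q=\bar x_k$ on $\Gamma^\circ$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cellular} to the pullback of $p_q$ to the component of $p_q\gamma_0$, taking $T^\circ=\Gamma^\circ$ and $\psi=\bar x_k$.
\end{proof}

For $2\le k\le n$, define $\iota:F_k\to\Gamma^\circ$ by sending $(b,x)$ to the sequence with
$$x_{k-1}=[w_0,b],\qquad x_k=x,\qquad x_i=[w_0,d_i]\ \text{ for all other } i.$$

\begin{lemma}\label{lem:constant}
If $Y_q$ detects no level $i\ge k-1$, then $p_q\iota$ factors through a global element of $\Gamma_{Y_q}$.
\end{lemma}

\begin{proof}
Call an element of $\Gamma$ \emph{closed} if it is the restriction of a global element. By uniqueness of normal representatives, the closed elements form a constant subpresheaf. Since $F_k$ is connected and $p_q=p_qe_q$, it is enough to show that $e_q\iota$ takes closed values. So let $\delta=e_q\iota(b,[w,a])$, in the context $(b,a)$, where $b$ and $a$ are variables of levels $k-1$ and $k$.

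For $i<k-1$, no term of sort $D_i^j$ or $S_i$ in this context involves a variable. So the $i$th coordinate of $\delta$ involves none, and $\rho x_i\delta=c_i$. By hypothesis we also have $\rho x_i\delta=c_i$ for $i\ge k-1$.

Now let $i\ge k-1$. Write $\delta$ as the result of a substitution $\theta$ in a basic element $\gamma$. Then $\delta=e_q\delta$ is the result of $\theta$ in $e_q\gamma$. The $i$th coordinate of $e_q\gamma$ has atom $d_i$, so a variable can occur in it only through the label $\rho a_{i-1}$, if $i>1$. But $\theta$ sends this label to $\rho x_{i-1}\delta=c_{i-1}$. So the $i$th coordinate of $\delta$ involves no variable either.
\end{proof}

\begin{proposition}\label{prop:step}
Let $q\ge1$ and $2\le k\le n$. If $Y_{q-1}$ detects no level $i\ge k-1$, then $Y_q$ does not detect level $k$.
\end{proposition}

\begin{proof}
Write $F=F_k$ and $g:Y_{q-1}\to Y_q$, and consider the $\Phi$-cocontinuous functor
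$$R=(p_q\iota)^*L_{Y_q}:Y_q\to\PP/F.$$
By Lemma~\ref{lem:constant}, $p_{q-1}\iota$ factors through a global element. Let $N:Y_{q-1}\to\PP$ take the fibre of $L_{Y_{q-1}}$ at that element. Then $N$ is $\Phi$-cocontinuous, $N1=1$, and \eqref{eq:base} gives natural isomorphisms
$$Rgy\cong F\times Ny\qquad\text{and}\qquad Rr_q\cong(e_q\iota)^*L_X.$$

Put $h=r_qh_k$ and $\xi=r_qx_k:1\to h$. By \eqref{eq:two}, the map $\rho x_{k-1}e_q\iota$ factors through a map $\lambda':B_k\to S_{k-1}$, and $Rh$ is the pullback of $W_k[\lambda']$ along $F\to B_k$. We identify maps over $F$ into $Rh$ with maps over $B_k$ into $W_k[\lambda']$. In particular,
$$R\xi=x_ke_q\iota:F\to W_k[\lambda'].$$
If $Y_q$ detected level $k$, then by Lemma~\ref{lem:detect} and Lemma~\ref{lem:labels}(iii) this map would not be liftable. We show that it is liftable.

The presheaf $H=(\PP/F)(R-,Rh)$ on $Y_q$ sends $\Phi$-colimits to limits. For $y\in Y_{q-1}$, let $Zy\subseteq Hgy$ consist of those maps
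$$\phi:F\times Ny\to W_k[\lambda']$$
whose restriction to $F\times m$ is liftable for every $m\to Ny$ with $m$ representable.

We claim that $Z$ is a subpresheaf of the restriction of $H$ to the ordinary Kleisli category. A morphism $gy'\to gy$ is sent by $R$ to a map $F\times Ny'\to F\times Ny$ over $F$. Given $m\to Ny'$, this yields a map $\chi:F\times m\to Ny$. For $\phi\in Zy$, consider
$$\phi(1\times\chi):F\times F\times m\to W_k[\lambda'].$$
It satisfies the hypothesis of Lemma~\ref{lem:diagonal}, since each $m'\times m$ is representable, and so it is liftable. Therefore so is its restriction along the diagonal of $F$, and this proves the claim.

Next, $Z$ is continuous. For if $y$ is a $\Phi$-colimit in $Y_{q-1}$, then each element of $Ny$ factors through the image under $N$ of a colimit injection. Thus $\phi\in Hgy$ lies in $Zy$ if and only if its restrictions along all the injections lie in $Z$.

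Apply Proposition~\ref{prop:kleisli} with $B=\Set\op$. It shows that $Z$ extends to a presheaf $Z'$ on $Y_q$ which sends $\Phi$-colimits to limits, and that the inclusion extends to a map $Z'\to H$. Now $h$ is the $W$-weighted colimit of a diagram with values $D_k^j$, and this diagram lies in the ordinary Kleisli category. The functor $R$ sends its colimit injections to the maps $F\times D_k^j\to W_k[\lambda']$ given by $u\mapsto[w,u]$, which are liftable. So these form a compatible family in $Z$, and determine an element of $Z'h$ whose image in $Hh$ is the identity of $Rh$. Restricting this element along $\xi:1\to h$ shows that $R\xi\in Z1$. Since $N1=1$ is representable, $R\xi$ is liftable.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:tower}
For every $n\ge1$, the object $X_n$ lies in $\K_n$ but not in $\K_{n-1}$. Hence $\K$ has height $\omega$.
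\end{theorem}

\begin{proof}
We have $X_n\in\K_n$ by Lemma~\ref{lem:ext}(iii). Suppose that $X_n\in\K_{n'}$, and take a tower $Y_0,\dots,Y_{n'}$ as above. Since $\Gamma_\E=1$, the map $e_0$ is constant, and $Y_0$ detects no level. By Proposition~\ref{prop:step} and induction, $Y_q$ detects no level $k>q$. But $e_{n'}$ is the identity, so $Y_{n'}$ detects level $n$. Thus $n'\ge n$.
\end{proof}

\begin{remark}
There are two natural choices of $\E$. With $\E=\PP$, the 2-category $\K$ is a presheaf topos under Cartesian product, and serves for all classes $\Phi$ containing $W$. Alternatively, we may take the closure of $M$ in $\PP$ under $\Phi$-colimits. Then $\K$ is obtained by freely adjoining local $\Phi$-colimits to an ordinary 2-category with one object. So the lower bound persists when the local colimits are added freely, as the idempotent splittings are in \cite[Theorems~5.4 and~5.5]{BLS}.
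\end{remark}

\appendix

\section{The universal property}

For completeness we verify that $\K_\omega$ is the free completion. The argument is the usual one with Kan extensions, as in \cite{K}, \cite[Appendix]{BLS} and \cite{GS}. Write $y:\K\to\K_\omega$ for the Yoneda embedding.

\begin{proposition}
Let $\LL$ be a $\Phi$-2-category with Kleisli objects for comonads. Restriction along $y$ is a biequivalence from the 2-category of $\Phi$-functors $\K_\omega\to\LL$ preserving these Kleisli objects to the 2-category of all $\Phi$-functors $\K\to\LL$.
\end{proposition}

\begin{proof}
For a $\Phi$-functor $F:\K\to\LL$ and $X\in\widehat\K$, define $X*F$, when it exists, by
$$\LL(X*F,B)\simeq\widehat\K(X,\LL(F-,B)).$$
For $X=yA$ it is $FA$. If $X*F$ exists, then a comonad $t$ on $X$ induces one on $X*F$, whose Kleisli object is $X_{(t)}*F$. So we obtain a pseudofunctor $\overline F=-*F$ on $\K_\omega$ which preserves Kleisli objects and has $\overline Fy\simeq F$. It is a $\Phi$-functor, since its action on hom-categories is, up to equivalence, composition in $\widehat\K$ with the universal morphism $X'\to\LL(F-,X'*F)$.

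Let $G:\K_\omega\to\LL$ be a $\Phi$-functor. A transformation $F\to Gy$ gives morphisms
$$X\simeq\K_\omega(y-,X)\to\LL(Gy-,GX)\to\LL(F-,GX)$$
in $\widehat\K$, and so a transformation $\overline F\to G$. By Yoneda this process is inverse, up to isomorphism, to restriction. Thus $F\mapsto\overline F$ is left biadjoint to restriction, and its unit is an equivalence.

The counit $X*Gy\to GX$ is an equivalence for representable $X$. If $G$ preserves Kleisli objects, then the class of those $X$ for which it is an equivalence is closed under Kleisli objects, and so is all of $\K_\omega$.
\end{proof}

\end{document}
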